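\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mgo}{\mathcal M_g^{o}}
\DeclareMathOperator{\Mod}{Mod}

\title[Holomorphic $1$-forms on coverings of $\mathcal M_g$]{Holomorphic $1$-forms on coverings of the moduli space of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favale, Naranjo, Pirola and Torelli studied finite coverings of $\overline{\mathcal M}_g$, $g\ge 5$, and the holomorphic $1$-forms defined over the smooth locus of $\mathcal M_g$. They proved that these forms are closed if the covering is unramified over $\Delta_1$, and zero if it is ramified only over $\Delta_0$. We give a short proof from textbook facts, which shows that the first hypothesis already implies the second conclusion. A variant shows that closedness holds for any ramification along the boundary.
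\end{abstract}

\maketitle

\section*{Introduction}

Mumford \cite{Mum} proved that the moduli space $\cM_g$ of smooth complex curves has first Betti number zero. As $\cM_g$ is not compact, this gives no information on holomorphic $1$-forms that are not closed. Favale, Pirola and Torelli \cite{FPT} showed that for $g\ge5$ the smooth locus $\Mgo$ of $\cM_g$ carries no non-zero holomorphic $1$-form at all. Together with Naranjo, they then treated coverings \cite{FNPT}. Following them, we call a smooth variety \emph{$1$-complete} when each of its holomorphic $1$-forms, algebraic or not, is closed.

All moduli spaces below are coarse, and $\Delta_0,\dots,\Delta_{[g/2]}$ are the boundary divisors of the Deligne--Mumford compactification $\Mbar_g$. A \emph{covering} is a finite surjective morphism $\pi:\overline M\to\Mbar_g$, with $\overline M$ irreducible, which is \'etale over $\Mgo$. We put $M^o=\pi^{-1}(\Mgo)$. The covering is \emph{unramified over $\Delta_i$} if it is \'etale over the general point of $\Delta_i$. Normalizing $\overline M$ preserves this property and does not change $M^o$, so we take $\overline M$ normal.

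The main results of \cite{FNPT} (Theorems 0.2, 0.3 and 2.3 there) hold for $g\ge5$ and read as follows. If $\pi$ is unramified over $\Delta_1$, then $M^o$ has only constant holomorphic functions and is $1$-complete. If moreover $H^1(M^o,\bC)=0$, as happens when $\pi$ is ramified only over $\Delta_0$, then $H^0(M^o,\Omega^1_{M^o})=0$. All of this is contained in the next statement, which is noted in \cite[Remark 2.11]{FNPT} as a consequence of Ivanov's conjecture on the mapping class group.

\begin{theorem}\label{thm:main}
Let $g\ge5$ and let $\pi:\overline M\to\Mbar_g$ be a covering unramified over $\Delta_1$. Then every holomorphic function on $M^o$ is constant, and $H^0(M^o,\Omega^1_{M^o})=0$.
\end{theorem}

For the proof we enlarge $\Mgo$ to a smooth variety $U$ by adding the general curves with an elliptic tail. A holomorphic $1$-form on $M^o$ is rational by Levi's extension theorem. Its leading term shows that it has no pole on $\pi^{-1}(U)$, and it is closed because $\pi^{-1}(U)$ contains many complete surfaces. The main new point is that \emph{$\pi_1(U)$ is finite}, since a loop around $\Delta_1$ in the coarse space is only half of a Dehn twist. The form is therefore exact, hence zero.

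This removes the two substantial inputs of \cite{FNPT}. The first is the lifting and concavity theory of \cite[Theorems 1.2 and 1.6]{FPT}, based on the theorem on formal functions, together with the structure of the test surfaces in \cite[Proposition 3.5]{FPT}. Here the form is extended before any surface is chosen, so the surfaces only need to be complete. The second is the theorem of Boggi and Putman \cite{Bog,Put} on subgroups containing the Johnson kernel. Its proof in \cite{Put} uses Johnson's work on the Torelli group, property (T) and Borel density. We use only Dehn twist generators and their standard relations.

Two ideas are taken from \cite{FPT,FNPT}: cutting the Satake compactification by linear spaces, and the degree inequality on the curves contracted inside $\Delta_1$. Arguments with leading terms are standard in the extension theory of differential forms, see \cite{SS,Fle}. Lemma \ref{lem:hum} is a theorem of Humphries \cite{Hum}, of which we include an elementary proof.

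Replacing the degree inequality by a vanishing theorem, we also answer the question on $1$-completeness asked in \cite{FNPT}. This is not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:all}
For $g\ge5$ and any covering, $M^o$ is $1$-complete and $H^0(M^o,\Omega^1_{M^o})$ injects into $H^1(M^o,\bC)$.
\end{theorem}

Section \ref{sec:one} contains two general lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:two}. Section \ref{sec:three} deals with Theorem \ref{thm:all} and with level structures.

\section{Holomorphic $1$-forms on quasi-projective varieties}\label{sec:one}

We use the extension theorems of Riemann and Levi \cite[Chapters 7 and 9]{GR}. On a normal complex space, a holomorphic (respectively, meromorphic) function given outside an analytic subset of codimension at least $2$ extends holomorphically (respectively, meromorphically).

\begin{lemma}\label{lem:codim}
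Let $X$ be an irreducible projective variety of dimension $n\ge3$, and let $f:X\to\bP^r$ be a morphism, generically finite onto its image. Let $W\subset X$ be a smooth dense Zariski open set and put $Z=f(X\setminus W)$.
\begin{enumerate}[(a)]
\item If $\dim Z\le n-2$, holomorphic functions on $W$ are constant and holomorphic $1$-forms on $W$ are rational.
\item If $\dim Z\le n-3$, holomorphic $1$-forms on $W$ are closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X'$ be the normalization of $f(X)$ in the function field of $X$. Since $X'$ is normal and finite over $f(X)$, an open subset of $W$ is identified with the complement in $X'$ of a closed set of codimension at least $2$. So holomorphic functions on $W$ extend to the projective variety $X'$ and are constant. Likewise, meromorphic functions on $W$ extend and are rational. If $x_1,\dots,x_n$ is a transcendence basis of $\bC(X)$, a holomorphic $1$-form on $W$ equals $\sum u_i\,dx_i$ with $u_i$ meromorphic on $W$. Hence it is rational.

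(b) Suppose $d\omega\neq0$. Choose $y\in W$ with $d\omega(y)\ne0$, $f(y)\notin Z$ and $df_y$ injective. Let $L$ be the intersection of $n-2$ general hyperplanes through $f(y)$. It misses $Z$, so $f^{-1}(L)$ is a projective subvariety of $W$. Near $y$ it is a smooth surface, tangent to a general plane of $T_yW$, on which $d\omega(y)$ is non-zero. Resolving the component through $y$, we obtain a smooth projective surface with a non-closed holomorphic $1$-form. This is impossible.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $D$ be a smooth divisor in a complex manifold $Y$, with normal bundle $N$. Assume that
\begin{enumerate}[(i)]
\item $D$ is a union of smooth compact connected curves $B$ with $\deg N|_B<0$;
\item $H^0(D,\Omega^1_D\otimes N^m)=0$ for all $m\ge1$.
\end{enumerate}
Then a meromorphic $1$-form on $Y$ which is holomorphic outside $D$ is holomorphic.
\end{lemma}

\begin{proof}
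Suppose that $\omega$ has a pole of order $m\ge1$ along a component of $D$, which we may assume to be all of $D$. Its leading term is a non-zero section $\sigma$ of the middle sheaf in
$$0\to N^{m-1}\to\Omega^1_Y|_D\otimes N^m\to\Omega^1_D\otimes N^m\to0 .$$
By (ii), $\sigma$ is a section of $N^{m-1}$. Take $B$ as in (i) with $\sigma|_B\ne0$. Then $m=1$ and $\sigma|_B$ is a constant, which we scale to $1$.

Let $t_i$ be local equations of $D$. Locally $\omega=u_i\,dt_i/t_i+\eta_i$, with $u_i$ and $\eta_i$ holomorphic and $u_i|_D=\sigma$. On overlaps,
$$\eta_j-\eta_i=u_i\,d\log(t_i/t_j)+\frac{u_i-u_j}{t_j}\,dt_j .$$
The last term is a holomorphic multiple of $dt_j$, so it pulls back to zero on $B$. Thus the cocycle $d\log(t_i/t_j)|_B$ is a coboundary. Its class in $H^1(B,K_B)\simeq\bC$ is a non-zero multiple of $\deg N|_B$, which contradicts (i).
\end{proof}

\section{Application to coverings unramified over $\Delta_1$}\label{sec:two}

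From now on $g\ge5$ and $n=3g-3$. For the standard facts on moduli of curves, see \cite{HM,ACG}.

\subsection{Holomorphic $1$-forms along the elliptic tails}

The set $\Mgo$ parametrizes the smooth curves without non-trivial automorphisms. Let $\cC\to\cM_{g-1}^o$ be the universal curve, and let $J\subset\cM_{1,1}$ be the set of elliptic curves with $j\ne0,1728$. The curves $C\cup_pE$, with $(C,p)\in\cC$ and $E\in J$, form a Zariski open subset $\Delta_1^o\simeq\cC\times J$ of $\Delta_1$. We set
$$U=\Mgo\cup\Delta_1^o,\qquad V=\cM_{g-1}^o\times J .$$

The only non-trivial automorphism of $C\cup_pE$ is the involution of $E$. It acts on the Kuranishi space by $(t,z)\mapsto(-t,z)$, where $t$ is the smoothing parameter of the node. The normal space to $\{t=0\}$ is $T_pC\otimes T_pE$. It follows that the nearby smooth curves lie in $\Mgo$, so the constructible set $U$ is Zariski open. It also follows that $U$ is smooth, with coordinates $(t^2,z)$ along the smooth divisor $\Delta_1^o$, and that
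\begin{equation}\label{eq:normal}
N_{\Delta_1^o/U}|_{\cC\times\{E\}}\simeq K_{\cC/\cM_{g-1}^o}^{-2}.
\end{equation}

Let $\varphi:\Mbar_g\to\bP^r$ be the extended Torelli morphism to the Satake compactification of $\mathcal A_g$ \cite{Nam}, followed by a projective embedding. It is injective on $\cM_g$, and its value at a stable curve depends only on the Jacobian of the normalization. We have
\begin{equation}\label{eq:dim}
\dim\varphi(\Mbar_g\setminus\Mgo)\le n-2,\qquad \dim\varphi(\Mbar_g\setminus U)\le n-3 .
\end{equation}
Indeed, $\cM_g\setminus\Mgo$ has dimension $2g-1\le n-3$. The sets $\varphi(\Delta_0)$ and $\varphi(\Delta_i)$, $i\ge2$, are images of $\Mbar_{g-1}$ and $\Mbar_i\times\Mbar_{g-i}$, which have dimension $n-3$. Finally, $\varphi(\Delta_1)$ is an image of $\Mbar_{g-1}\times\Mbar_{1,1}$, of dimension $n-2$, and $\varphi(\Delta_1\setminus\Delta_1^o)$ comes from the complement of the dense open set $V$.

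Given a covering $\pi$, put $Y=\pi^{-1}(U)$ and $D=Y\setminus M^o$. As $Y$ is normal and $Y\to U$ is \'etale away from a smooth divisor, $\pi$ has the form $(s,z)\mapsto(s^e,z)$ near each point of $D$, with $e$ locally constant on $D$. So $Y$ and $D$ are smooth and $D\to\Delta_1^o$ is finite \'etale. If $\pi$ is unramified over $\Delta_1$, then $e=1$ and $Y\to U$ is \'etale.

\begin{proposition}\label{prop:closed}
If $\pi$ is unramified over $\Delta_1$, every holomorphic $1$-form on $M^o$ extends to a closed holomorphic form on $Y$.
\end{proposition}

\begin{proof}
The form is rational by \eqref{eq:dim} and Lemma \ref{lem:codim}(a), applied to $f=\varphi\circ\pi$ and $W=M^o$. Let $N$ be the normal bundle of $D$, and let $B$ be a component of a fibre of the smooth proper map $D\to V$. It is an \'etale cover of a curve of genus $g-1$, and $N|_B\simeq K_B^{-2}$ by \eqref{eq:normal}. The conormal bundle of $B$ in $D$ is trivial, which gives
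\begin{equation}\label{eq:fibre}
0\to (N^m|_B)^{\oplus (n-2)}\to(\Omega^1_D\otimes N^m)|_B\to K_B\otimes N^m|_B\to0 .
\end{equation}
For $m\ge1$, both $K_B^{-2m}$ and $K_B^{1-2m}$ have negative degree, so the middle term has no non-zero section. The curves $B$ cover $D$, so Lemma \ref{lem:pole} applies and the form is holomorphic on $Y$. It is closed by \eqref{eq:dim} and Lemma \ref{lem:codim}(b) with $W=Y$.
\end{proof}

\subsection{About the fundamental group of $U$}

Let $\Mod_g$ be the mapping class group of a closed oriented surface $\Sigma$ of genus $g$. In this subsection curves on $\Sigma$ are simple and closed, and $T_c$ is the Dehn twist about $c$. A \emph{chain} is a sequence of curves in which consecutive ones meet once and the others are disjoint. We need the following facts \cite[Chapters 1 and 3--5]{FM}.

\begin{itemize}
\item $\Mod_g$ is generated by the twists about the $3g-1$ Lickorish curves. Any two of these curves meet at most once, and their union is connected.
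\item $\Mod_g$ is transitive on non-separating curves and on chains of length two, and $hT_ch^{-1}=T_{h(c)}$.
\item Twists about disjoint curves commute, and $T_aT_bT_a=T_bT_aT_b$ if $a$ and $b$ meet once.
\item (Chain relation.) For a chain $c_1,\dots,c_{2k}$, the twist about the boundary of a regular neighbourhood is $(T_{c_1}\cdots T_{c_{2k}})^{4k+2}$.
\item (Lantern relation.) If $b$ and $c$ cross exactly twice, with opposite signs, then $T_bT_c=T_{d_0}^{-1}T_{d_1}T_{d_2}T_{d_3}T_{d_4}$ for five disjoint curves $d_i$.
\end{itemize}

The proof we give of the next lemma adapts Lickorish's method of reducing intersections \cite{Lic}, and ends with the usual argument for Dietzmann's lemma.

\begin{lemma}[Humphries \cite{Hum}]\label{lem:hum}
A quotient of $\Mod_g$ in which the non-separating twists have trivial square is finite.
\end{lemma}

\begin{proof}
Let $t_c$ be the image of $T_c$. For a chain $c_1,\dots,c_{2k}$, the $t_{c_i}$ satisfy the Coxeter relations of the symmetric group $S_{2k+1}$, so $(t_{c_1}\cdots t_{c_{2k}})^{2k+1}=1$. By the chain relation, separating twists have trivial image. Hence $t_c^2=1$ for all $c$. If $b$ and $c$ cross exactly twice with opposite signs, the lantern relation now gives $(t_bt_c)^2=1$, so $t_b$ and $t_c$ commute.

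We claim that there are only finitely many elements $t_c$. Fix a finite graph in $\Sigma$ whose complement is a disc. Up to isotopy, finitely many curves cross each edge at most twice. So, given $c$ crossing some edge at least three times, it suffices to find $c'$ with fewer crossings with the graph and $t_{c'}=t_c$.

Orient $c$. Along that edge there are two crossings $P,P'$ of the same sign which are either (1) adjacent, or (2) separated by a single crossing $R$, of the opposite sign. Name them so that the arc $\beta$ of $c$ from $P$ to $P'$ does not contain $R$. Close up $\beta$ by the segment $PP'$ and push it slightly off $\beta$. This gives a curve $b$ which crosses $c$ only at $P'$ in case (1), and only at $P'$ and $R$, with opposite signs, in case (2). Treat the segment as a base point, so that $c=\beta\gamma$ in case (1) and $c=\beta\gamma_1\gamma_2$ in case (2). A twist about $b$ inserts $\beta^{\pm1}$ at each crossing, according to its sign. So, for a suitable $\epsilon=\pm1$, we can take
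$$\text{(1)}\quad c'=T_b^{2\epsilon}(c)=\beta^{-1}\gamma,\qquad\qquad \text{(2)}\quad c'=T_b^{\epsilon}(c)=\gamma_1\beta\gamma_2 .$$
In both cases $t_{c'}=t_c$ by the first paragraph. To draw $c'$, cut $c$ along the segment and mark the loose ends $+$ or $-$ according to their side, with $\beta$ starting at $P_+$. In case (1) join $P_+P'_+$ and $P_-P'_-$. In case (2) join $P_+R_+$, $R_-P'_-$ and $P_-P'_+$. This removes two crossings and proves the claim.

The $t_c$ thus form a finite generating set, stable under conjugation. Since $t\,s_1\cdots s_k\,t=(ts_1t)\cdots(ts_kt)$ when $t^2=1$, a shortest word in these generators has no repeated letter. So the group is finite.
\end{proof}

\begin{proposition}\label{prop:finite}
The group $\pi_1(U)$ is finite.
\end{proposition}

\begin{proof}
The group $\Mod_g$ acts freely on Teichm\"uller space outside an analytic subset of codimension $g-2\ge2$. So $\pi_1(\Mgo)=\Mod_g$, and this group surjects onto $\pi_1(U)$.

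A small loop around $\Delta_1^o$ lifts to a half circle from $t$ to $-t$ in the Kuranishi space, closed up by the involution of $E$. Its monodromy is supported on a one-holed torus, acts as $-1$ on the homology of this torus, and has the boundary twist as its square. Let $a,b$ be a chain in the torus. The mapping classes of the torus acting as $-1$ are the odd powers of $(T_aT_b)^3$, and the boundary twist is $(T_aT_b)^6$. So the loop is $(T_aT_b)^{3}$, up to orientation, and it is contractible in $U$.

Write simply $a$ for the image of $T_a$ in $\pi_1(U)$. The braid relation gives $(ab)^3=(ab^2)^2$. As all chains of length two are equivalent,
\begin{equation}\label{eq:rel}
ab^2a=b^{-2}\qquad\text{whenever $a$ and $b$ meet once.}
\end{equation}

Let $a,b,c$ be a chain and put $v=ac^{-1}=c^{-1}a$. By \eqref{eq:rel} we have $ab^2a=cb^2c$, that is, $b^2vb^{-2}=v^{-1}$. Again by \eqref{eq:rel},
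$$bv^2b^{-1}=(ba^2b)(bc^2b)^{-1}=a^{-2}c^2=v^{-2}.$$
Thus conjugation by $b^2$ both inverts and fixes $v^2$. Hence $v^4=1$, that is, $a^4=c^4$.

Now let $a$ and $b$ meet once, and choose a non-separating curve $c$ disjoint from both. Each of the pairs $(a,c)$ and $(b,c)$ forms the two ends of a chain of length three, so $a^4=c^4=b^4$. All Lickorish generators therefore have the same fourth power $w$, which is then central. Relation \eqref{eq:rel} becomes $b^2ab^{-2}=a^{-1}w^{-1}$. Taking its fourth power and its square, we get
$$w^6=1,\qquad b^2a^2b^{-2}=a^2w^{-3}.$$

Let $A$ be the subgroup generated by the squares of the Lickorish generators. These squares commute and have order at most two modulo the finite group $\langle w\rangle$, so $A$ is finite. It is normal: for generators $a$ and $b$, the element $ab^2a^{-1}$ is either $b^2$ or, by \eqref{eq:rel}, $b^{-2}a^{-2}$. The quotient $\pi_1(U)/A$ is finite by Lemma \ref{lem:hum}.
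\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Holomorphic functions on $M^o$ are constant by \eqref{eq:dim} and Lemma \ref{lem:codim}(a). A holomorphic $1$-form $\omega$ on $M^o$ extends to a closed form on $Y$ by Proposition \ref{prop:closed}. Since $Y\to U$ is a connected finite \'etale cover, $\pi_1(Y)$ is finite by Proposition \ref{prop:finite}. So the periods of $\omega$ vanish, and $\omega=du$ with $u$ holomorphic. As $u$ is constant, $\omega=0$.
\end{proof}

The class $(T_aT_b)^3$ acts trivially on $H_1(\Sigma,\bZ/2)$. Hence Theorem \ref{thm:main} applies to every covering whose monodromy factors through $\mathrm{Sp}_{2g}(\bZ/2)$. This includes the moduli spaces of curves with $2$-level structure, of Prym curves and of even or odd spin curves considered in \cite{FNPT}.

\section{Holomorphic $1$-forms on arbitrary coverings and level structures}\label{sec:three}

Here we use two more classical results. The relative canonical bundle of a non-isotrivial family of smooth curves of genus at least $2$ over a smooth projective curve is ample \cite{Ara}. If $L$ is an ample line bundle on a smooth projective surface $S$, then $H^0(S,\Omega^1_S\otimes L^{-1})=0$ \cite{AN}.

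\begin{proof}[Proof of Theorem \ref{thm:all}]
In Proposition \ref{prop:closed}, the hypothesis on $\Delta_1$ served only to check conditions (i) and (ii) of Lemma \ref{lem:pole}. We check them in general, working on one component of $D$, with ramification index $e$. Since $N^e\simeq\pi^*N_{\Delta_1^o/U}$, condition (i) still follows from \eqref{eq:normal}.

For (ii), let $\sigma\in H^0(D,\Omega^1_D\otimes N^m)$ with $m\ge1$, and let $(C,E)\in V$ be general. The first bound in \eqref{eq:dim} holds also in genus $g-1\ge4$, by the same count. So a general linear section through $[C]$ gives a complete curve in $\cM_{g-1}^o$ containing $[C]$. Let $S_0\to\Gamma$ be the induced family over its normalization, mapped to $\cC\times\{E\}\subset\Delta_1^o$. Then $S=S_0\times_{\Delta_1^o}D$ is finite and \'etale over $S_0$, and the pull-back of $N^{-1}$ to $S$ is ample by \eqref{eq:normal} and \cite{Ara}. By \cite{AN}, the twisted $1$-form $\sigma$ pulls back to zero on $S$.

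The surface $S$ contains every component $B$ of the fibre of $D\to V$ over $(C,E)$. So $\sigma|_B$ maps to zero in the last term of \eqref{eq:fibre}. The first term has no non-zero section by (i), hence $\sigma|_B=0$. As $(C,E)$ is general, $\sigma=0$.

Thus $M^o$ is $1$-complete. An exact holomorphic $1$-form on $M^o$ is zero by Lemma \ref{lem:codim}(a), which gives the injection into $H^1(M^o,\bC)$.
\end{proof}

Level structures of order $\ell\ge3$ are ramified over $\Delta_1$, and for this reason they are not covered by \cite{FNPT}.

\begin{corollary}
For $g\ge5$ and $\ell\ge2$, let $\Mgo[\ell]$ be the part lying over $\Mgo$ of the moduli space of curves with symplectic $\ell$-level structure. Then $H^0(\Mgo[\ell],\Omega^1)=0$.
\end{corollary}

\begin{proof}
The group $G=\pi_1(\Mgo[\ell])$ has finite index in $\Mod_g$ and contains the Torelli group. For $g\ge3$, every such subgroup satisfies $H^1(G,\bC)=0$ by a theorem of Hain \cite{Hai}. Now apply Theorem \ref{thm:all} to the normalization of $\Mbar_g$ in $\Mgo[\ell]$.
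\end{proof}

\end{document}
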